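\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\dd}[1]{\frac{d #1}{d\tau}}

\begin{document}

\title{Generalized Scalar Field Cosmologies: Global Asymptotics for Potentials and Couplings without Limiting Slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Comparison and averaging methods are used to obtain the late-time behavior of scalar field cosmologies whose potential and coupling to matter need not have limiting logarithmic slopes. The flat and open FLRW metrics and the Bianchi I metric are considered. For any nonnegative potential, any coupling and any barotropic index $1\le\gamma\le2$, the vacuum solution with the same initial energy is shown to bound the energy, the speed and the range of the field. Next, the slope of the potential is assumed to be bounded away from zero, with upper mean below $\sqrt6$, and the coupling to have bounded slope. The scale factor, the Hubble rate and the density parameters of every expanding solution are then determined, up to bounded factors, by one vacuum solution and one quadrature per source. This gives a necessary and sufficient condition for the vacuum solution to be the global attractor. For steeper potentials, persistence of scaling is proved below a coupling threshold that is optimal in the flat case. The results apply to periodically modulated potentials, for which no equilibrium point is approached and chaos has been reported.
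\end{abstract}

\section{Introduction}

Scalar fields coupled to matter appear in scalar--tensor gravity, in coupled quintessence and in string compactifications. Their homogeneous dynamics has been studied extensively through the equilibrium points of Hubble-normalized equations \cite{CLW,Foster,Amendola,GM,GMP,LF1,LF2}.

In \cite{LF2}, Leon and Franz Silva considered a field with potential $W(\phi)=V(\phi)+\Lambda\ge0$, coupled through a function $\chi(\phi)>0$ to a perfect fluid with pressure $(\gamma-1)\rho_m$, $1\le\gamma\le2$. In units $8\pi G=c=1$ the field equations are
\begin{subequations}\label{field}
\begin{align}
&\ddot\phi+3H\dot\phi=-W'(\phi)+\beta(\phi)\rho_m,\qquad \dot\rho_m=-3\gamma H\rho_m-\beta(\phi)\dot\phi\rho_m,\\
&\dot H=-\tfrac12(\dot\phi^2+\gamma\rho_m)-\tfrac p6G_0,\qquad 3H^2=\tfrac12\dot\phi^2+W+\rho_m+G_0.
\end{align}
\end{subequations}
Here $H=\dot a/a$, a prime means $d/d\phi$, and $G_0=qa^{-p}$. The cases treated below are flat FLRW ($q=0$), open FLRW ($q>0$, $p=2$) and Bianchi I ($q>0$, $p=6$). The functions $W$ and $\chi$ are of class $C^2$, and the logarithmic slopes are
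\begin{equation}
\lambda(\phi)=-\frac{W'}{W},\qquad \beta(\phi)=\frac{4-3\gamma}{2}\,\frac{\chi'}{\chi}.
\end{equation}
The equilibrium points of this model and their linear stability were obtained in \cite{LF2} in two settings. In the first, $\lambda'$ and $\beta$ are functions of $\lambda$. In the second, $V$ and $\chi$ are well-behaved at infinity in the sense of Foster \cite{Foster}, so that $\lambda$ and $\beta$ have limits as $\phi\to\infty$.

Several global results have appeared since. The flat uncoupled model with constant $\lambda$ was solved globally by Alho, Lim and Uggla \cite{ALU}, and bounded slopes with limits were treated in \cite{AUW}. Bounds and sufficient conditions for convergence were proved for sums of exponentials by Shiu, Tonioni and Tran \cite{STT1,STT2}. For the system \eqref{field}, the decay of $\rho_m$ and $\dot\phi$ and the dynamics near minima of the potential were studied in \cite{LKM}. Earlier, Rendall \cite{Rendall} and Bieli \cite{Bieli} had obtained late-time acceleration for small slopes, and scalar field domination when $\lambda\to0$.

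These results do not determine the outcome when the slope keeps varying by amounts of order one. Such potentials were proposed for the coincidence problem by Dodelson, Kaplinghat and Stewart \cite{DKS} and by Tian \cite{Tian1}. In \cite{Tian2}, period doubling and chaos were found numerically for a sinusoidal slope. A description by equilibrium points cannot then be expected.

In this paper the equilibrium points are replaced by a single vacuum solution, which has energy $E_*(\phi)$ and has performed $N_*(\phi)$ e-folds on reaching $\phi$. Let $\omega_m$ be the density parameter of a test fluid on that solution. For the flat metric, the main result (Theorem \ref{main}) states that every solution obeys
\begin{equation}\label{intro}
\ln a=N_*(\phi)+\frac1{3\gamma}\ln\Big(1+\int^\phi\omega_m\,dN_*\Big)+O(1),\qquad
\Omega_m\asymp\frac{\omega_m}{1+\int^\phi\omega_m\,dN_*},\qquad W\asymp H^2\asymp t^{-2}.
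\end{equation}
The symbol $\asymp$ means that the ratio of the two sides stays between positive constants at late times. No limit, recurrence or slow variation of the slopes is assumed, and the coupling may be arbitrarily strong.

The plan is the following. A comparison theorem valid for all potentials and couplings is proved in Section \ref{sec:comp}. The late-time analysis is given in Section \ref{sec:global}. Periodic slopes are treated in Section \ref{sec:periodic}, and a non-hyperbolic case of \cite{LF2} is resolved in Section \ref{sec:critical}. Sections \ref{sec:disc} and \ref{sec:concl} contain the discussion and the conclusions. The proof for steep potentials is in Appendix \ref{app}.

\section{Comparison with the vacuum for arbitrary $V(\phi)$ and $\chi(\phi)$}\label{sec:comp}

The time variable $\tau=\ln a$ and the quantities
\begin{equation}
x=\frac{\dot\phi}{\sqrt6H},\quad \Omega_W=\frac W{3H^2},\quad \Omega_m=\frac{\rho_m}{3H^2},\quad \Omega_0=\frac{G_0}{3H^2},\quad \Omega=\Omega_m+\Omega_0
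\end{equation}
are used. They satisfy $x^2+\Omega_W+\Omega=1$, $d\phi/d\tau=\sqrt6x$ and, where $W>0$,
\begin{subequations}\label{sys}
\begin{align}
&\dd x=-(3-\epsilon)x+\frac{\sqrt6}2(\lambda\Omega_W+\beta\Omega_m),\label{xeq}\\
&\dd{\ln\Omega_W}=2\epsilon-\sqrt6\lambda x,\qquad \dd{\Omega_m}=(2\epsilon-3\gamma-\sqrt6\beta x)\Omega_m,\qquad \dd{\Omega_0}=(2\epsilon-p)\Omega_0,\label{Oeq}
\end{align}
\end{subequations}
with $2\epsilon=-2\dot H/H^2=6x^2+3\gamma\Omega_m+p\Omega_0$. Since $0\le\epsilon\le3$, an initially expanding solution exists for all later times, with
\begin{equation}\label{Hlow}
H(t_0)^{-1}\le H(t)^{-1}\le H(t_0)^{-1}+3(t-t_0).
\end{equation}
In particular $\tau\to\infty$. The coupling cancels in the balance of the total energy:
\begin{equation}\label{energy}
E=\tfrac12\dot\phi^2+W+\rho_m,\qquad \dd E=-3(\dot\phi^2+\gamma\rho_m).
\end{equation}
Only expanding solutions with $E>0$ are considered.

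\begin{defn}
A vacuum profile on an interval $U$ is a function $E_*>W$ on $U$ such that
\begin{equation}\label{HJ}
E_*'=-\sqrt6\,x_*E_*,\qquad x_*=\sqrt{1-W/E_*}.
\end{equation}
Its e-fold function $N_*$ is a primitive of $1/(\sqrt6x_*)$.
\end{defn}

This is the Hamilton--Jacobi description of a flat vacuum solution with $\dot\phi>0$ \cite{SB,LPB,AMMV}.

\begin{thm}\label{comp}
Let $W\ge0$ and $\chi>0$ be arbitrary, $1\le\gamma\le2$, and let $E_*$ be a vacuum profile on $U$. Suppose that a solution has $\phi\in U$ for $\tau_1\le\tau\le\tau_2$, and $E\le E_*(\phi)$ at $\tau_1$. Define its lag by $\delta=\tau-N_*(\phi)$. Then, on $[\tau_1,\tau_2]$,
\begin{equation}\label{compeq}
E\le E_*(\phi),\qquad |x|\le x_*(\phi)\sqrt{1-\Omega},\qquad \dd\delta=1-\frac x{x_*}\ge\frac\Omega2 .
\end{equation}
\end{thm}

\begin{proof}
Put $k=\dot\phi^2/(2E)$, $\mu=\rho_m/E$ and $s=\sqrt{k+\mu}=\sqrt{1-W/E}$. Then $x^2=k(1-\Omega_0)\le k$. Since $\gamma\ge1$ and $(k+\mu/2)^2\ge k(k+\mu)$, equation \eqref{energy} gives
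\begin{equation}\label{key}
\dd{\ln E}=-6k-3\gamma\mu\le-6\sqrt{k(k+\mu)}\le-6|x|s.
\end{equation}
By \eqref{HJ}, $d\ln E_*/d\tau=-6xx_*$. Hence $D=\ln(E_*/E)$ satisfies $dD/d\tau\ge6|x|(s-x_*)$. Wherever $D<0$ one has $s>x_*$, so $D$ cannot become negative. Therefore $s\le x_*$, and
\[
x^2=(s^2-\mu)(1-\Omega_0)\le x_*^2(1-\Omega_0)-\Omega_m\le x_*^2(1-\Omega).
\]
The last assertion follows from $1-\sqrt{1-\Omega}\ge\Omega/2$.
\end{proof}

The restriction $\gamma\ge1$ is optimal. For flat data with $x>0$, $E=E_*$ and small $\mu>0$, one finds $dD/d\tau=3(\gamma-1)\mu+O(\mu^2)$. For $\gamma<1$ the comparison thus fails, whatever the potential and the coupling.

\begin{cor}\label{barrier}
Let $E(t_0)>W(\phi_0)$, where $\phi_0=\phi(t_0)$. If the maximal profile with $E_*(\phi_0)=E(t_0)$ ends at a finite $\phi_1>\phi_0$, then $\phi(t)\le\phi_1$ for all $t\ge t_0$.
\end{cor}

\begin{proof}
At the endpoint $E_*=W$ and $E_*'=0$, so $W'(\phi_1)\ge0$. Suppose that $\phi_1$ is reached, and apply Theorem \ref{comp} from the last passage through $\phi_0$ before the first arrival. At the arrival $E\le W(\phi_1)$, so $\dot\phi=\rho_m=0$. If $W'(\phi_1)=0$, uniqueness gives $\phi\equiv\phi_1$, a contradiction. If $W'(\phi_1)>0$, the field cannot go further because $E$ does not increase.
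\end{proof}

Thus no coupling can carry the field over a barrier that stops the vacuum solution of the same total energy. This applies, for instance, to the generalized harmonic potentials of \cite{LF2} whenever they are nonnegative.

\section{Global dynamical analysis as $\phi\to\infty$}\label{sec:global}

From now on it is assumed that, for some constants $\phi_c$, $\lambda_{\min}$ and $B$,
\begin{equation}\label{H}
W>0,\qquad \lambda\ge\lambda_{\min}>0,\qquad |\beta|\le B\qquad\text{on }[\phi_c,\infty).
\end{equation}
An expanding solution is called \emph{admissible} if $\phi\ge\phi_c$ from some time on. That time is taken as the initial one. If \eqref{H} holds on all of $\mathbb R$, then $W\to\infty$ as $\phi\to-\infty$, and every expanding solution is admissible for a suitable $\phi_c$. The limit of $\lambda$ is replaced by the following analogues of the Bohl exponents.

\begin{defn}
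Consider the integrals $\int_{\phi_1}^{\phi_2}(\lambda-b)\,d\phi$ with $\phi_2\ge\phi_1\ge\phi_c$. The upper mean slope $\lambda^+$ is the infimum of the numbers $b$ for which they are bounded above. The lower mean slope $\lambda^-$ is the supremum of those for which they are bounded below.
\end{defn}

Both equal the limit of $\lambda$ when it exists, and the mean of $\lambda$ when it is periodic or almost periodic.

The two sources are labelled by $i\in\{m,0\}$. Their densities are constant multiples of $F_i(\phi)a^{-p_i}$, where
\begin{equation}
F_m=\chi^{(3\gamma-4)/2},\quad p_m=3\gamma,\qquad F_0=1,\quad p_0=p.
\end{equation}
Maxima over $i$ involve only the sources that are present. The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on the solution, but not on the time interval.

The first lemma limits the time that the field can spend near rest or moving uphill.

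\begin{lem}\label{rest}
Let $\xi=\lambda_{\min}/(2\sqrt6)$. For every admissible solution and every bounded interval $J$ of values of $\tau$,
\begin{equation}
\int_{J\cap\{x<\xi\}}\Omega_W\,d\tau\le C\Big(1+\int_J\Omega\,d\tau\Big),
\end{equation}
where $C$ depends only on $\lambda_{\min}$ and $B$.
\end{lem}

\begin{proof}
One has $0\le3-\epsilon-3\Omega_W\le3\Omega$. For $x<\xi$, equation \eqref{xeq} therefore gives
\[
\dd x\ge\Big(\frac{\sqrt6}2\lambda-3x\Big)\Omega_W-C\Omega\ge3\xi\Omega_W-C\Omega .
\]
It remains to integrate the derivative of the bounded function $\min(x,\xi)$ over $J$.
\end{proof}

\subsection{Potentials with mean slope below $\sqrt6$}

The attractor property of the vacuum equation is classical \cite{SB,LPB}. It is needed here in the following uniform version.

\begin{lem}\label{vac}
Let $\lambda^+<\sqrt6$. Every profile starting at $\phi_c$ extends to $[\phi_c,\infty)$, and $x_*$ stays in a compact subset of $(0,1)$. For two profiles, the differences of $\ln E_*$ and of $x_*$ decay exponentially in $\phi$, and the difference of $N_*$ converges.
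\end{lem}

\begin{proof}
The function $u=\ln(E_*/W)$ satisfies
\begin{equation}\label{ueq}
u'=\lambda-\sqrt6x_*,\qquad x_*=\sqrt{1-e^{-u}}.
\end{equation}
It increases when $\sqrt6x_*<\lambda_{\min}$, so it has a positive lower bound. Take $b\in(\lambda^+,\sqrt6)$. On any interval where $\sqrt6x_*>b$, the increment of $u$ is at most $\int(\lambda-b)\,d\phi\le C$. Thus $u$ is bounded above, and the profile is global.

The derivative $dx_*/du=e^{-u}/(2x_*)$ then lies between positive constants. By \eqref{ueq}, two solutions approach each other exponentially, and so do the corresponding functions $x_*$ and $N_*'$.
\end{proof}

Fix any profile on $[\phi_c,\infty)$ and define
\begin{equation}\label{defL}
\omega_i=\frac{F_i\,e^{-p_iN_*}}{E_*},\qquad I_i(\phi)=\int_{\phi_c}^\phi\omega_i\,dN_*,\qquad L(\phi)=\max_i\frac1{p_i}\ln\big(1+I_i(\phi)\big),
\end{equation}
with $L=0$ if no source is present. Up to normalization, $\omega_i$ is the density parameter of source $i$ treated as a test fluid. Since $|d\ln\omega_i/dN_*|\le C$,
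\begin{equation}\label{lip}
\omega_i\le C(1+I_i).
\end{equation}
Hence $L$ is a nondecreasing Lipschitz function of $N_*$, and also of $\phi$.

\begin{thm}\label{main}
Assume \eqref{H} and $\lambda^+<\sqrt6$. Every admissible solution has $\phi\to\infty$, and
\begin{equation}\label{master}
\ln a=N_*(\phi)+L(\phi)+O(1),\qquad \Omega_i\asymp\omega_i(\phi)\,e^{-p_iL(\phi)},\qquad W(\phi)\asymp H^2\asymp t^{-2}.
\end{equation}
Moreover, the following alternative holds, independently of the initial data.
\begin{enumerate}
\item[(i)] If $I_i(\infty)<\infty$ for all sources present, then $\int^\infty\Omega\,d\tau<\infty$ and the solution converges to the vacuum solution: $\Omega\to0$, $3H^2/E_*\to1$, $x-x_*\to0$, and $ae^{-N_*}$ has a finite positive limit.
\item[(ii)] Otherwise $\int^\infty\Omega\,d\tau=\infty$ and $ae^{-N_*}\to\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{vac}, the statements do not depend on the profile. Since $E_*(\phi)\ge E_*(\phi_c)e^{-\sqrt6(\phi-\phi_c)}$, the profile can be chosen so that $E\le E_*$ initially. Then \eqref{compeq} holds at all later times. The increment of a function over an interval $J$ is denoted by $\Delta_J$.

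\emph{Step 1: the Hubble rate.} Let $z=G_0/E_*$. If $z>0$, then $x^2\le E/(3H^2)\le1/z$, and
\[
\dd{\ln z}=-p+6xx_*\le-p+6z^{-1/2}.
\]
Thus $z$ is bounded. Lemma \ref{vac} gives $cE_*\le W\le3H^2\le(1+z)E_*$. Consequently $h=\ln(E_*/3H^2)$ is bounded, and
\begin{equation}\label{step1}
\Omega_W\ge c,\qquad \Omega_i\asymp\omega_ie^{-p_i\delta}.
\end{equation}

\emph{Step 2: the lag is controlled by the sources.} From
\begin{equation}\label{heq}
\dd h=-6x(x_*-x)+3\gamma\Omega_m+p\Omega_0
\end{equation}
it follows that $\int_Jx(x_*-x)\,d\tau\le C+\int_J\Omega\,d\tau$. By Lemma \ref{rest} and \eqref{step1}, the set $J\cap\{x<\xi\}$ has measure at most $C(1+\int_J\Omega\,d\tau)$. On that set, $x_*-x$ and $|x(x_*-x)|$ are at most $2$. On its complement, $x(x_*-x)\ge\xi(x_*-x)\ge0$. Since $x_*\ge c$, this proves the second of the inequalities
\begin{equation}\label{two}
\frac12\int_J\Omega\,d\tau\le\Delta_J\delta\le C\Big(1+\int_J\Omega\,d\tau\Big).
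\end{equation}
The first is contained in \eqref{compeq}.

\emph{Step 3: lower bound for the lag.} By \eqref{compeq} and \eqref{step1},
\[
\dd{}e^{p_i\delta}\ge\frac{p_i}2\Omega_ie^{p_i\delta}\ge c\,\omega_i\ge c\,\omega_i\frac x{x_*}=c\,\dd{I_i}.
\]
As $\delta$ is nondecreasing, also $e^{p_i\delta}\ge c$. Hence $e^{p_i\delta}\ge c(1+I_i)$ for each $i$, that is, $\delta\ge L-C$.

\emph{Step 4: upper bound for the lag.} Put $R=\delta-L(\phi)$. Suppose that $R\ge R_0\ge0$ on an interval $J$, and let $\eta=e^{-2R_0}$. Since $p_i\ge2$, one has $(1+I_i)e^{-p_i\delta}\le\eta$ on $J$. Using $d\tau=dN_*+d\delta$, an integration by parts, $d\delta\ge0$ and \eqref{lip},
\begin{align*}
\int_J\omega_ie^{-p_i\delta}d\tau&=\int_Je^{-p_i\delta}dI_i+\int_J\omega_ie^{-p_i\delta}d\delta\\
&=\Delta_J\big(I_ie^{-p_i\delta}\big)+\int_J(p_iI_i+\omega_i)e^{-p_i\delta}d\delta\le C\eta\,(1+\Delta_J\delta).
\end{align*}
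This computation does not require $\phi$ to be monotone. With \eqref{step1} and \eqref{two} it gives
\[
\Delta_J\delta\le C+C\eta(1+\Delta_J\delta),
\]
where $C$ is independent of $R_0$. Fix $R_0$ larger than the initial value of $R$ and so large that $C\eta\le1/2$. Then $\Delta_J\delta\le C$. It follows that $\Delta_JN_*=|J|-\Delta_J\delta\ge-C$, so $\Delta_JL\ge-C$ and $\Delta_JR\le C$. Any time at which $R>R_0$ is the right end of such an interval, with $R=R_0$ at the left end. Therefore $R\le R_0+C$ at all times.

\emph{Step 5: the formulas \eqref{master}.} Steps 3 and 4 give the first formula, which forces $\phi\to\infty$. The second follows from \eqref{step1}.

For the third, take $\tau_1<\tau_2$, with field values $\phi_1,\phi_2$. Since $N_*+L$ is Lipschitz, $\tau_2-\tau_1\le C(1+|\phi_2-\phi_1|)$. Since $H^2\asymp W$ and $H$ does not increase, the bound $\lambda\ge\lambda_{\min}$ gives $\phi_2\ge\phi_1-C$, and then
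\[
H(\tau_2)\le Ce^{-c(\tau_2-\tau_1)}H(\tau_1).
\]
Hence $t-t_0=\int d\tau/H\le C/H$. The reverse estimate is \eqref{Hlow}.

\emph{Step 6: the alternative.} The lag $\delta=\ln(ae^{-N_*})$ is nondecreasing. By \eqref{master} and \eqref{two}, boundedness of $\delta$, boundedness of $L$ and integrability of $\Omega$ are equivalent. This proves (ii), and the convergence of $\delta$ in (i).

In case (i), $\Omega$ is integrable and has bounded derivative, so $\Omega\to0$. Furthermore,
\[
0\le x_*^2-x^2=\Omega+\Omega_W(1-e^{-h})\le2\,\dd\delta .
\]
Thus $|1-e^{-h}|$ is integrable. By \eqref{heq}, $h$ has bounded derivative, so $h\to0$ and $x_*^2-x^2\to0$. Since $x_*\ge c$, the sign of $x$ is eventually constant, and it is positive because $\phi\to\infty$.
\end{proof}

No pointwise upper bound on $\lambda$ has been used, so the potential may have arbitrarily steep portions.

\subsection{Potentials with mean slope at least $\sqrt6$}

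For steeper potentials, $W$ need not remain comparable to the energy of the vacuum solution. The fluid restores this property if the coupling does not push the field too strongly downhill.

\begin{thm}\label{steep}
Assume \eqref{H}, $\lambda\le\lambda_{\max}<\infty$, $\lambda^-\ge\sqrt6$ and $\gamma<2$. Suppose that there are $\theta\in(0,1)$ and $\sigma\ge0$ such that
\begin{equation}\label{cond}
\sigma^2<6\gamma(2-\gamma)\theta,\qquad
\Big|\int_{\phi_1}^{\phi_2}\big(\theta\lambda+(1-\theta)\beta\big)d\phi\Big|\le\sigma|\phi_2-\phi_1|+C\quad\text{for }\phi_1,\phi_2\ge\phi_c.
\end{equation}
Then there is $c_0>0$ such that every admissible solution with $\rho_m>0$ has $\liminf\Omega_W\ge c_0$ and $\liminf\Omega\ge c_0$. Moreover $\phi\to\infty$, and
\begin{equation}\label{steepeq}
\ln a=\max_i\frac1{p_i}\ln\frac{F_i(\phi)}{W(\phi)}+O(1),\qquad W(\phi)\asymp H^2\asymp t^{-2}.
\end{equation}
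\end{thm}

The proof is given in Appendix \ref{app}. For uncoupled matter, \eqref{cond} always holds, with $\sigma=\theta\lambda_{\max}$ and $\theta$ small.

\section{Example: periodically modulated exponential potentials and couplings}\label{sec:periodic}

In this section $\lambda>0$ and $\beta$ are periodic on $\mathbb R$, possibly with different periods. Their means are $\bar\lambda=\langle\lambda\rangle$ and $\bar\beta=\langle\beta\rangle$. All expanding solutions are admissible.

\subsection{Expansion rate in vacuum}

\begin{prop}\label{rate}
Let $\bar\lambda<\sqrt6$. There is a unique profile for which $x_*$ has the period of $\lambda$. Its e-fold function is $N_*=n_*\phi+O(1)$, where
\begin{equation}\label{bounds}
1/\bar\lambda\le n_*\le\langle1/\lambda\rangle.
\end{equation}
Both inequalities are strict unless $\lambda$ is constant. If $\max\lambda<\sqrt6$ and $\lambda(\phi)$ is replaced by $\lambda(\phi/\ell)$, then $n_*$ tends to the lower bound as $\ell\to0$, and to the upper bound as $\ell\to\infty$.
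\end{prop}

\begin{proof}
The translate of a solution of \eqref{ueq} by a period is a solution. By Lemma \ref{vac}, the successive translates converge to a periodic solution, which is unique. Averaging \eqref{ueq} gives $\langle\sqrt6x_*\rangle=\bar\lambda$. Jensen's inequality then gives $n_*=\langle1/(\sqrt6x_*)\rangle\ge1/\bar\lambda$.

With $x_*=\tanh\psi$, equation \eqref{ueq} reads $\lambda=x_*(\sqrt6+2\psi')$. By convexity of the reciprocal,
\[
\frac1\lambda\ge\frac1{x_*}\Big(\frac1{\sqrt6}-\frac{\psi'}3\Big)=N_*'-\frac13(\ln\sinh\psi)',
\]
and averaging gives the upper bound. Equality in either bound forces $x_*$, and hence $\lambda$, to be constant.

As $\ell\to0$, the oscillation of $u$ is $O(\ell)$, so $\sqrt6x_*\to\bar\lambda$ uniformly. For the other limit, let $u_0=-\ln(1-\lambda^2/6)$. At an extremum of $u$ one has $u=u_0$, so $u$ stays in the range of $u_0$. The mean value theorem gives
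\begin{equation}\label{adiab}
(u-u_0)'=-K(\phi)(u-u_0)-u_0',\qquad K\ge c>0,
\end{equation}
with $c$ independent of $\ell$. Thus $|u-u_0|\le\max|u_0'|/c=O(1/\ell)$, and $\sqrt6x_*-\lambda\to0$ uniformly.
\end{proof}

The upper bound is the slow-roll value. The lower bound is related to the potential-independent bounds on field excursions discussed in \cite{HW,Rudelius}.

\subsection{Expansion rate with matter, curvature or shear}

Define
\begin{equation}
\alpha_*=\frac{2n_*}{\bar\lambda},\qquad \alpha_m=\frac{2(\bar\lambda-\bar\beta)}{3\gamma\bar\lambda},\qquad \alpha_0=\frac2p,
\end{equation}
where $\alpha_*$ is omitted if $\bar\lambda\ge\sqrt6$. Let $\alpha$ be the largest among $\alpha_*$ and the exponents of the sources present.

\begin{cor}\label{per}
Suppose either that $\bar\lambda<\sqrt6$, or that $\bar\lambda\ge\sqrt6$, $\gamma<2$, $\rho_m>0$ and
\begin{equation}\label{betac}
\bar\beta<\beta_c=\tfrac12\Big(\bar\lambda-\sqrt{\bar\lambda^2-6\gamma(2-\gamma)}\Big).
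\end{equation}
Then every expanding solution has $a\asymp t^\alpha$, unless $\alpha=\alpha_*=\alpha_j$ for some source $j$ that is present. In that case $a\asymp t^\alpha(\ln t)^{1/p_j}$, with the smallest such $p_j$. In all cases $\Omega_i\asymp(t^{\alpha_i}/a)^{p_i}$.
\end{cor}

\begin{proof}
If $\bar\lambda<\sqrt6$, Theorem \ref{main} gives $\phi=(2/\bar\lambda)\ln t+O(1)$. Also $\omega_i\asymp\exp[p_i\bar\lambda(\alpha_i-\alpha_*)\phi/2]$. Hence $1+I_i$ is of order $1$, $\phi$ or $\omega_i$, according as $\alpha_i$ is less than, equal to or greater than $\alpha_*$. The formula for $a$ follows from \eqref{master}.

If $\bar\lambda\ge\sqrt6$, take $\sigma=|\bar\beta+\theta(\bar\lambda-\bar\beta)|$ in \eqref{cond}. For $\bar\beta=0$ a small $\theta$ works. Otherwise take $\theta=|\bar\beta|/(\bar\lambda-\bar\beta)\in(0,1)$. For $\bar\beta<0$ this gives $\sigma=0$. For $\bar\beta>0$ the condition becomes $2\bar\beta(\bar\lambda-\bar\beta)<3\gamma(2-\gamma)$, which follows from \eqref{betac}. Then \eqref{steepeq} applies.

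The formula for $\Omega_i$ follows from $\Omega_i\asymp t^2F_ia^{-p_i}$.
\end{proof}

For constant slopes, $\alpha_*$, $\alpha_m$ and $\alpha_0$ are the exponents of the points $A_8$, $A_3$ and $A_7$ of \cite{LF2}. A modulation of the potential leaves the last two unchanged and strictly increases the first.

The threshold \eqref{betac} cannot be raised for the flat metric. Take a constant $\lambda>\sqrt6$ and a constant $\beta$ slightly above $\beta_c$. The point $\Omega_W=0$, $x=\sqrt6\beta/(6-3\gamma)<1$ of \eqref{sys}, which is $A_1$ of \cite{LF2}, has eigenvalues
\[
-\tfrac32(2-\gamma)(1-x^2)<0,\qquad 3\gamma-\frac{2\beta(\lambda-\beta)}{2-\gamma}<0.
\]
It attracts an open set of solutions, and for these $W/H^2\to0$.

If $\lambda$ is not constant, none of the solutions in Corollary \ref{per} converges in the variables $(x,\Omega_W,\Omega_m,\Omega_0)$. A limit would have $\Omega_W>0$, and also $x>0$ because $\phi/\tau$ has a positive limit. By \eqref{Oeq}, there would be a constant $b$ with $\int_\phi^{\phi+s}\lambda\to bs$ for every $s$. A periodic $\lambda$ with this property is constant.

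\subsection{Sinusoidal slope}

The potential of \cite{Tian1,Tian2} can be written as
\begin{equation}
W=V_0\exp\big[-\bar\lambda\phi-Af\sin(\phi/f)\big],\qquad \lambda=\bar\lambda+A\cos(\phi/f),\qquad 0<A<\bar\lambda.
\end{equation}
Consider the flat metric and uncoupled matter with $\gamma<2$. By Corollary \ref{per}, $\Omega_m$ stays bounded away from zero exactly when either $\bar\lambda\ge\sqrt6$, or $\bar\lambda<\sqrt6$ and $\bar\lambda>3\gamma n_*$. Here $\langle1/\lambda\rangle=(\bar\lambda^2-A^2)^{-1/2}$. By \eqref{bounds}, the condition $\bar\lambda^2>3\gamma$ is necessary, and $\bar\lambda(\bar\lambda^2-A^2)^{1/2}\ge3\gamma$ is sufficient.

Whenever the matter persists, every solution, chaotic or not, satisfies
\begin{equation}
\rho_m\asymp W,\qquad a\asymp t^{2/(3\gamma)},\qquad \phi=\frac{3\gamma}{\bar\lambda}\ln a+O(1).
\end{equation}
The phase $\phi/f$ therefore makes, on average, $3\gamma/(2\pi f\bar\lambda)$ turns per e-fold. This agrees with the principal frequency found numerically in \cite{Tian2}, which was checked there to first order in $A$.

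\subsection{An exactly solvable modulation}

Let $v=\bar\lambda+A\cos\nu\phi$, with $0<A<\bar\lambda$ and $0<2A\nu<6-(\bar\lambda+A)^2$, and take
\begin{equation}
W=\Big(1-\frac{v^2}6\Big)\exp\Big(-\bar\lambda\phi-\frac A\nu\sin\nu\phi\Big).
\end{equation}
The slope $\lambda=v\,[1-2A\nu\sin\nu\phi/(6-v^2)]$ is positive and has mean $\bar\lambda$. The exponential factor is a vacuum profile with $\sqrt6x_*=v$. Hence
\begin{equation}
\alpha_*=\frac2{\bar\lambda\sqrt{\bar\lambda^2-A^2}},
\end{equation}
and Corollary \ref{per} is fully explicit for every periodic coupling slope.

For $\bar\lambda=7/4$ and $A=1/2$ one has $\alpha_*>2/3$. Uncoupled dust is then diluted in every solution, although $\bar\lambda^2>3$. For $\bar\lambda=3/2$ and $A=3/4$ one has $\alpha_*>1$. Curvature is then diluted in every open solution, although $\bar\lambda^2>2$.

\section{Example: the critical potential $V(\phi)=V_0\phi^se^{-\sqrt{3\gamma}\phi}$}\label{sec:critical}

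Consider the flat metric with $\Lambda=0$ and uncoupled matter with $\gamma<2$. The slope $\lambda=\sqrt{3\gamma}-s/\phi$ has a limit at which the points $B_2$ and $B_{12}$ of \cite{LF2} merge, so that the linear analysis is inconclusive.

Hypothesis \eqref{H} holds for large $\phi_c$, and $u_0'=O(\phi^{-2})$. Equation \eqref{adiab}, which holds here by Lemma \ref{vac}, gives $u-u_0=O(\phi^{-2})$. Therefore $N_*'=1/\lambda+O(\phi^{-2})$, and
\[
3\gamma N_*=\sqrt{3\gamma}\,\phi+s\ln\phi+O(1),\qquad \omega_m\asymp\phi^{-2s}.
\]
By Theorem \ref{main}, every admissible solution with matter has $\phi\asymp\ln t$, and
\begin{equation}
\Omega_m\asymp\begin{cases}(\ln t)^{-2s},&s>1/2,\\ (\ln t\,\ln\ln t)^{-1},&s=1/2,\\ (\ln t)^{-1},&s<1/2,\end{cases}
\qquad a^{3\gamma}\asymp\frac{t^2}{\Omega_m}.
\end{equation}
The scalar field always dominates, but the scale factor follows the vacuum solution if and only if $s>1/2$.

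\section{Discussion}\label{sec:disc}

The analysis rests on the inequality \eqref{key}. For $\gamma\ge1$, a universe with matter loses energy per unit of field distance at least as fast as a vacuum universe with the same total energy. The coupling only redistributes this energy and does not enter the inequality. Each source therefore delays the field, and the delay dilutes that source. This feedback produces the logistic form of \eqref{intro}.

Theorem \ref{comp} uses only \eqref{energy} and $3H^2\ge E$. With $G_0$ defined as $3H^2-E$, it holds for all non-tilted Bianchi models of types I--VIII. The proofs of Theorems \ref{comp} and \ref{main} also apply without change to finitely many fluids, each with its own coupling and its own index in $[1,2]$.

Three cases are not settled here. Closed models have $3H^2<E$ and are excluded. Potentials whose slope approaches zero or changes sign are covered only by Section \ref{sec:comp}. Steep potentials that violate \eqref{cond}, as well as those with $\lambda^-<\sqrt6\le\lambda^+$, are not classified.

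In the scaling regime the conclusions hold up to bounded factors. For constant slope and uncoupled matter, convergence to an equilibrium point is known \cite{ALU} and is more precise. Section \ref{sec:periodic} shows that such convergence is false in the class studied here.

\section{Conclusions}\label{sec:concl}

The local description of the regime $\phi\to\infty$ in \cite{LF2} has been extended to a global one that requires no limits of the slopes. For any nonnegative potential and any coupling, the vacuum solution bounds the solutions with matter, negative curvature or shear, and $\gamma=1$ is the exact threshold for this property. Under \eqref{H} and for upper mean slope below $\sqrt6$, the formulas \eqref{master} describe every admissible solution. The vacuum solution is the global attractor precisely when the test densities are integrable along it. For steep potentials, scaling persists under the averaged condition \eqref{cond}. For periodic slopes these results give the expansion law for all initial data, including the logarithmic corrections at the transitions.

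\appendix

\section{Proof of Theorem \ref{steep}}\label{app}

The argument adapts the method of average Lyapunov functions from population dynamics \cite{Hofbauer,Hutson}. It is given in full because the present system has no compact autonomous phase space. Up to the last paragraph, the constants do not depend on the solution.

\begin{lem}\label{avg}
For every $\eta>0$ there is $C_\eta$ such that, on every bounded interval $J$,
\begin{equation}
\int_J\Omega_W\,d\tau\le\eta|J|+C_\eta\Big(1+\int_J\Omega\,d\tau\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $0<\zeta<1$ and $b=\sqrt6(1-\zeta)$, and put
\[
P(\phi)=\int_{\phi_c}^\phi(b-\lambda)\,d\phi,\qquad w(\phi)=P(\phi)-\min_{[\phi_c,\phi]}P.
\]
Since $b<\lambda^-$, one has $0\le w\le w_0$ for some $w_0$. The function $w$ is Lipschitz, and $w-P$ is nondecreasing. Consider the bounded Lipschitz function of $\tau$
\[
Z=\max\{\ln\Omega_W-w(\phi),\ \ln\zeta-w_0\},
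\]
and let $S$ be the set where the first entry is strictly larger. Outside $S$, $\Omega_W\le\zeta$ and $dZ/d\tau=0$ almost everywhere. Since $1-x\ge\Omega_W/2$, almost everywhere on $S\cap\{x\ge\xi\}$ one has
\[
\dd Z\le2\epsilon-\sqrt6bx\le-6x(1-x)+6\Omega+6\zeta\le-3\xi\Omega_W+6\Omega+6\zeta .
\]
On $S\cap\{x<\xi\}$, one has $dZ/d\tau\le C\le Ce^{w_0}\zeta^{-1}\Omega_W$. Integration over $J$ and Lemma \ref{rest} give the claim with $\eta=(1+2/\xi)\zeta$.
\end{proof}

\emph{Growth estimates.} Let $Y_m=\theta\ln\Omega_W+(1-\theta)\ln\Omega_m$. Let $J$ have length $T$, and let $\bar x$ be the mean of $x$ on $J$. The constraint gives
\[
2\epsilon=3\gamma+(6-3\gamma)x^2-3\gamma\Omega_W+(p-3\gamma)\Omega_0.
\]
By \eqref{Oeq}, \eqref{cond} and Jensen's inequality,
\[
\Delta_JY_m\ge T\big[3\gamma\theta+(6-3\gamma)\bar x^2-\sqrt6\sigma|\bar x|\big]-3\gamma\int_J\Omega_W\,d\tau+(p-3\gamma)\int_J\Omega_0\,d\tau-C.
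\]
The bracket is at least $\kappa_m=3\gamma\theta-\sigma^2/(4-2\gamma)$, which is positive by \eqref{cond}.

In the open case, choose $\theta_0\in(0,\theta]$ with $\kappa_0=2\theta_0-3\theta_0^2\lambda_{\max}^2/8>0$. Put $Y_0=\theta_0\ln\Omega_W+(1-\theta_0)\ln\Omega_0$. Since $2\epsilon\ge2+4x^2-2\Omega_W$, the same computation applies to $Y_0$, with the bracket $2\theta_0+4\bar x^2-\sqrt6\theta_0\lambda_{\max}|\bar x|\ge\kappa_0$. Hence there are $\kappa>0$ and $C_1$ such that
\begin{equation}\label{growth}
\Delta_JY_m\ge Q_J-4\iota\int_J\Omega_0\,d\tau,\qquad \Delta_JY_0\ge Q_J,\qquad Q_J=\kappa T-6\int_J\Omega_W\,d\tau-C_1 .
\end{equation}
Here $\iota=1$ in the open case and $\iota=0$ otherwise, and $Y_0$ is used only in the open case.

\emph{Decay of shear.} For Bianchi I, $d\ln\Omega_0/d\tau=-6\Omega_W-(6-3\gamma)\Omega_m$. If $\Omega_0$ did not tend to zero, $\Omega_W$ would be integrable. Then \eqref{growth} would give $Y_m\to+\infty$, whereas $Y_m\le0$. Thus $\Omega_0\to0$.

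\emph{Repulsion from the boundary.} Take $\eta=\kappa/12$, and fix $T$ with $\kappa T/2\ge6C_\eta+C_1+3$. The logarithmic derivatives of the nonzero density parameters are bounded by a constant $C_2$. Suppose that $\Omega_W\Omega\le\zeta_0$ at time $\tau$. Then one of the two factors is at most $\sqrt{\zeta_0}\,e^{C_2T}$ throughout $J=[\tau,\tau+T]$. For small $\zeta_0$ this gives
\[
6\int_J\Omega_W\,d\tau\le\kappa T/2+6C_\eta+1,
\]
directly if that factor is $\Omega_W$, and by Lemma \ref{avg} if it is $\Omega$. Hence $Q_J\ge2$.

Set $Y=Y_m$ in the flat and Bianchi I cases. In the open case set $Y=\max(Y_m,Y_0+K_0)$, with $K_0>0$ so large that $4Te^{C_2T-K_0}\le1$. Choose $K$ with $2e^{-K}\le\zeta_0$. It is claimed that, for all large $\tau$,
\begin{equation}\label{repel}
Y(\tau)\le-K\quad\Longrightarrow\quad Y(\tau+T)\ge Y(\tau)+1.
\end{equation}
Indeed, $\ln(\Omega_W\Omega_i)\le Y_i$, and $\Omega_0\to0$ for Bianchi I. The hypothesis therefore gives $\Omega_W\Omega\le\zeta_0$, so $Q_J\ge2$. By \eqref{growth}, only the open case with $Y_m(\tau)>Y_0(\tau)+K_0$ needs a further argument. There, $Y_m\le\theta_0\ln\Omega_W$ implies $\Omega_0(\tau)\le e^{-K_0}$. Thus $4\int_J\Omega_0\,d\tau\le1$, and \eqref{repel} follows again.

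The function $Y$ is Lipschitz with constant $C_2$. By \eqref{repel}, the sequence $Y(\tau+jT)$ eventually exceeds $-K$, and afterwards stays above $-K-C_2T$. Therefore $\liminf Y\ge-K-2C_2T$. This gives the uniform lower bounds for $\Omega_W$ and $\Omega$.

\emph{Asymptotic formulas.} These bounds mean that $\max_iF_ia^{-p_i}\asymp H^2\asymp W$. This is the first formula of \eqref{steepeq}, and it forces $\phi\to\infty$. The function $\max_ip_i^{-1}\ln(F_i/W)$ is Lipschitz in $\phi$, so Step 5 of the proof of Theorem \ref{main} gives $H\asymp1/t$. \qed

\end{document}
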